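\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ext}{{\wedge}}

\begin{document}

\title[Equilibrium stability under arbitrary perturbations]{Equilibrium stability under arbitrary perturbations of non-uniformly expanding maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
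Alves, Ramos and Siqueira proved that equilibrium states vary continuously inside a family of non-uniformly expanding local diffeomorphisms and hyperbolic H\"older potentials. We extend their theorem to all pairs with a unique and expanding equilibrium state, and to the $C^0$ topology. We then remove every dynamical assumption on the perturbed system. The equilibrium state is stable under all $C^r$ perturbations if the free energy of each non-expanding ergodic measure is below the pressure by more than $1/r$ times the sum of its contraction rates. On surfaces a weaker condition suffices, and it can be checked by comparing two spectral radii. The factor $1/r$ is optimal for every $r$ and in every dimension greater than one. In particular, hyperbolicity of a potential need not persist when the map is perturbed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

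A chaotic system usually preserves many probability measures. Thermodynamic formalism singles out some of them by weighing entropy against the average of an observable. For a continuous map $f$ of a compact metric space $M$ and a continuous potential $\phi:M\to\R$, the \emph{topological pressure} is
$$P_f(\phi)=\sup_{\mu\in\mathbb P_f(M)}\Big\{h_\mu(f)+\int\phi\,d\mu\Big\},$$
where $\mathbb P_f(M)$ is the set of invariant Borel probabilities with the weak$^*$ topology. The measures attaining the supremum are the \emph{equilibrium states}.

For uniformly hyperbolic systems these measures have been understood since the work of Sinai, Ruelle and Bowen. For non-uniformly expanding maps, existence and uniqueness were obtained by Varandas and Viana \cite{VV} for potentials of small variation, by Ramos and Viana \cite{RV} for hyperbolic potentials, and by Pinheiro and Varandas \cite{PV} for expanding potentials.

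The next question is how the equilibrium state reacts to a change of the system. Alves, Ramos and Siqueira \cite{ARS} proved that it varies continuously, for the $C^1\times C^\alpha$ topology, inside the family $\cH_c$ of local diffeomorphisms with dense preorbits and $c$-hyperbolic H\"older potentials. They called this property \emph{equilibrium stability}. It has since been established for random maps \cite{BR} and for zooming systems \cite{BS}. Analytic dependence on the potential is studied in \cite{AfRS}, and differentiability for potentials of small variation in \cite{BCV,BBCS}. In these works the perturbed system is taken from a prescribed class. Some of the classes are open, at the price of restrictions on the contraction of the map and on the potential. For a general element of $\cH_c$, the theorem of \cite{ARS} does not cover a perturbation of which we know only that it is small.

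Here we first show that the theorem of \cite{ARS} holds without a uniform constant $c$, without H\"older continuity or density of preorbits, and for the $C^0$ topology. Then we turn to arbitrary perturbations. In dimension at least two, stability may fail for these, and whether it holds depends on their smoothness. We give a criterion for stability under all $C^r$ perturbations, sharpen it on surfaces, and show that its dependence on $r$ is optimal.

The obstruction is the creation of entropy at small scales, discovered by Misiurewicz \cite{Mi}. Yomdin \cite{Yo} and Newhouse \cite{Ne} showed that it is absent in class $C^\infty$. In finite smoothness it has been studied mostly through symbolic extensions \cite{DN,DM,Bu12,BL}, whose existence in all dimensions was proved recently \cite{LY2,SE}. Related continuity results for measures of large entropy appear in \cite{BCS,Bu24,BLT,DL}. We combine estimates of this kind with Ruelle's folding entropy \cite{Ru}. For a local diffeomorphism the folding entropy cannot jump up, even under $C^0$ perturbations, and it accounts for all the entropy of an expanding measure. So only the contracting directions need to be controlled.

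The results are stated in Section~\ref{s.results}. Section~\ref{s.prelim} treats folding entropy and the persistence of expanding measures. In Section~\ref{s.stab} we deduce the stability theorems from two entropy estimates, which are proved in Sections~\ref{s.any} and~\ref{s.surf}. Section~\ref{s.ex} contains the unstable examples.

\section{Statement of results}\label{s.results}

Let $M$ be a closed connected Riemannian manifold of dimension $d$. For $1\le r\le\infty$, not necessarily an integer, let $\cF^r$ be the space of $C^r$ local diffeomorphisms of $M$ with the $C^r$ topology. Given $f\in\cF^1$ and $\mu\in\mathbb P_f(M)$, with Lyapunov exponents $\chi_1(x),\dots,\chi_d(x)$, put
$$\Lambda^\pm_\mu(f)=\int\sum_{i=1}^d\max\{\pm\chi_i(x),0\}\,d\mu(x).$$
We call $\mu$ \emph{expanding} if all its exponents are positive almost everywhere.

\subsection{Non-uniform expansion}
For $c>0$, let $\Sigma_c(f)$ be the set of points where the Birkhoff averages of $\log\|Df^{-1}\|$ have upper limit at most $-c$. A potential $\phi$ is \emph{$c$-hyperbolic} if its relative pressure on $M\setminus\Sigma_c(f)$ is smaller than $P_f(\phi)$; see \cite[Section~3.1]{ARS}. The family $\cH_c$ consists of the pairs $(f,\phi)$ such that $\phi$ is H\"older continuous and $c$-hyperbolic, and
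\begin{equation}\tag{$*$}\label{star}
\textstyle\bigcup_{n\ge0}f^{-n}(x)\ \text{ is dense for every }x\in M .
\end{equation}
We work with the larger family $\cE$ of all $(f,\phi)\in\cF^1\times C^0(M)$ which have a unique equilibrium state $\mu_{f,\phi}$ and for which this measure is expanding. By \cite[Theorem~2 and Lemma~4.3]{RV}, a pair in $\cH_c$ has a unique equilibrium state, and it is carried by $\Sigma_c(f)$. Hence $\cH_c\subset\cE$ for every $c>0$.

\begin{maintheorem}\label{A}
Let $(f_n,\phi_n)\in\cF^1\times C^0(M)$ converge uniformly to $(f,\phi)\in\cE$, and let $\mu_n$ be an equilibrium state of $(f_n,\phi_n)$. If $\Lambda^-_{\mu_n}(f_n)\to0$, or if $d=1$, then
$$\mu_n\to\mu_{f,\phi}\quad\text{and}\quad P_{f_n}(\phi_n)\to P_f(\phi).$$
In particular, $\cE$ is equilibrium stable for the $C^0\times C^0$ topology.
\end{maintheorem}

No bound on the derivatives of the maps $f_n$ is assumed.

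\subsection{Arbitrary perturbations}
Let $(f,\phi)\in\cE$ with $f\in\cF^r$. We say that $(f,\phi)$ is \emph{$C^r$ stable} if every pair close to it in $\cF^r\times C^0(M)$ has equilibrium states, and all of these converge to $\mu_{f,\phi}$ as the pair tends to $(f,\phi)$.

The \emph{folding entropy} of $\mu\in\mathbb P_f(M)$ is $F_\mu(f)=H_\mu(\mathcal B\mid f^{-1}\mathcal B)$, where $\mathcal B$ is the Borel $\sigma$-algebra. With the convention $1/\infty=0$, define
$$h^r_\mu(f)=\Big(1-\frac1r\Big)h_\mu(f)+\frac1r\big(F_\mu(f)+\Lambda^-_\mu(f)\big).$$
Lemma~\ref{l.ruelle} gives $h_\mu\le h^r_\mu\le h_\mu+\Lambda^-_\mu/r$.

\begin{maintheorem}\label{B}
Let $1\le r\le\infty$ and $(f,\phi)\in\cE$ with $f\in\cF^r$. Assume that
\begin{equation}\label{gap}
h^r_\mu(f)+\int\phi\,d\mu<P_f(\phi)
\end{equation}
for every ergodic $\mu$ which is not expanding. Then $(f,\phi)$ is $C^r$ stable. Moreover, the pressure is continuous at $(f,\phi)$, and all equilibrium states of nearby pairs are expanding.
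\end{maintheorem}

For $r=\infty$ the hypothesis is automatic, and the conclusion could also be obtained from the methods of \cite{Ka,Ne}. In fact, control of finitely many derivatives is always enough.

\begin{maincorollary}\label{C}
Every $(f,\phi)\in\cE$ with $f\in\cF^\infty$ is $C^r$ stable for some finite~$r$.
\end{maincorollary}

\subsection{Surface maps}
In dimension two, the metric entropy can be replaced in \eqref{gap} by the folding entropy, which is never larger. Let $\lambda_{f,\psi}$ be the spectral radius on $C^0(M)$ of the transfer operator $\cL_{f,\psi}u(x)=\sum_{f(y)=x}e^{\psi(y)}u(y)$.

\begin{maintheorem}\label{D}
Let $d=2$, $1<r<\infty$ and $(f,\phi)\in\cE$ with $f\in\cF^r$. The conclusions of Theorem~\ref{B} hold provided that
\begin{equation}\label{gap2}
F_\mu(f)+\frac1r\Lambda^-_\mu(f)+\int\phi\,d\mu<P_f(\phi)
\end{equation}
for every ergodic $\mu$ with exactly one negative exponent. This is the case if
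$$\lambda_{f,\,\phi+\frac1r\log\|Df^{-1}\|}<\lambda_{f,\phi}.$$
\end{maintheorem}

\subsection{Optimality}
The number $1/r$ cannot be replaced by a smaller one in Theorem~\ref{B} or in Theorem~\ref{D}, even for smooth elements of $\cH_c$.

\begin{maintheorem}\label{E}
Let $d\ge2$ and $1\le r<r'\le\infty$. On the torus $\mathbb T^d$ there is a $C^\infty$ pair $(f,\phi)\in\cH_{1/2}$ which satisfies \eqref{gap} with $r'$ in place of $r$, and is not $C^r$ stable. More precisely, there are $f_n\in\cF^\infty$ satisfying \eqref{star}, with $f_n\to f$ in $C^r$, such that
$$\liminf_{n\to\infty}P_{f_n}(\phi)>P_f(\phi)$$
and the ergodic equilibrium states of $(f_n,\phi)$ do not accumulate on $\mu_{f,\phi}$.
\end{maintheorem}

Thus the assumption in \cite{ARS} that the perturbed pair stays in $\cH_c$ cannot simply be dropped. Theorem~\ref{E} concerns \eqref{gap} and \eqref{gap2} as general criteria. We do not claim that they are necessary for the stability of each individual pair.

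\section{Preliminaries}\label{s.prelim}

\subsection{Entropy and Lyapunov exponents}
For a linear map $A$ with singular values $s_i$, write $\|\ext A\|=\max_{0\le k\le d}\|\ext^kA\|=\prod_i\max\{1,s_i\}$. By the subadditive ergodic theorem,
$$\Lambda^\pm_\mu(f)=\lim_{N\to\infty}\frac1N\int\log\|\ext (Df^N)^{\pm1}\|\,d\mu,$$
and the limit is an infimum. So $\Lambda^\pm$ are upper semicontinuous in $(f,\mu)$, for the $C^1$ topology on $f$. Their difference is $\int\log|\det Df|\,d\mu$, which is continuous.

An ergodic $\mu$ is expanding if and only if $\int\log\|(Df^N)^{-1}\|\,d\mu<0$ for some $N$. Hence \emph{expansion is open}: if $f_n\to f$ in $C^1$ and ergodic measures $\mu_n\in\mathbb P_{f_n}(M)$ converge to an ergodic expanding measure, then $\mu_n$ is expanding for large $n$.

We use Katok's entropy formula \cite{Ka} in the following form.

\begin{Lemma}\label{l.katok}
Let $\mu\in\mathbb P_f(M)$ be ergodic and $\eta>0$. For all small $\delta>0$, all $a>0$ and all large $m$, every set of outer measure at least $a$ contains an $(m,\delta)$-separated set with at least $e^{m(h_\mu(f)-\eta)}$ points.
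\end{Lemma}

\begin{proof}
Take a finite partition $\cP$ with $\mu(\partial\cP)=0$ and $h_\mu(f,\cP)>h_\mu(f)-\eta/3$. Write $\cP^m=\bigvee_{j<m}f^{-j}\cP$. If $\delta$ is small, typical orbits rarely come within $\delta$ of $\partial\cP$, so their dynamic $(m,\delta)$-balls meet at most $e^{m\eta/3}$ atoms of $\cP^m$. By the Shannon--McMillan--Breiman theorem there are sets $G_m$, with $\mu(G_m)\to1$, such that each dynamic ball centered in $G_m$ meets $G_m$ in measure at most $e^{-m(h_\mu(f)-2\eta/3)}$. Take a maximal separated subset of the intersection of $G_m$ with the given set.
\end{proof}

\subsection{Folding entropy}
Let $p_\mu(y)$ be the conditional probability of $y$ in the finite fiber $f^{-1}(f(y))$. If $f$ is injective on the atoms of a finite partition $\cP$, then
$$F_\mu(f)=H_\mu(\cP\mid f^{-1}\mathcal B)=-\int\log p_\mu\,d\mu .$$
Conditional probabilities multiply along orbits, so $F_\mu(f^N)=NF_\mu(f)$. Invariant sets belong to $f^{-1}\mathcal B$, so $p_\mu$ also serves for almost every ergodic component of $\mu$. Hence $F$, like $h$ and $\Lambda^\pm$, is the average of its values on the ergodic components.

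The next two lemmas are versions for $C^1$ local diffeomorphisms of known properties; compare \cite{LW} and \cite{Ru,Liu}.

\begin{Lemma}\label{l.fold}
For $f\in\cF^1$ and $\mu\in\mathbb P_f(M)$,
\begin{equation}\label{e.dual}
F_\mu(f)=\inf_{\psi\in C^0(M)}\int(\log\cL_{f,\psi}1-\psi)\,d\mu .
\end{equation}
Moreover, $F$ is upper semicontinuous in $(f,\mu)$ for the $C^0$ topology on $\cF^1$.
\end{Lemma}

\begin{proof}
Concavity of the logarithm gives
$$\sum_{f(y)=x}p_\mu(y)\big(\psi(y)-\log p_\mu(y)\big)\le\log\cL_{f,\psi}1(x).$$
Integrating, we get $\le$ in \eqref{e.dual}. For the bounded function $\psi=\log(p_\mu+\varepsilon)$, the integral in \eqref{e.dual} is at most $F_\mu(f)+\log(1+\varepsilon\deg f)$. Approximate this function boundedly by continuous ones, almost everywhere for the finite measure $\int\sum_{f(y)=x}\delta_y\,d\mu(x)\ge\mu$. This proves \eqref{e.dual}.

Let $f_n\to f$ uniformly, with $f_n\in\cF^1$. Using local inverses of $f$, write $f_n=f\circ H_n$ for large $n$, where $H_n$ is a local diffeomorphism and $H_n\to\mathrm{id}$ uniformly. A covering homotopic to the identity is surjective on the fundamental group, so $H_n$ is a homeomorphism. Therefore $\cL_{f_n,\psi}1=\cL_{f,\psi\circ H_n^{-1}}1$ converges uniformly to $\cL_{f,\psi}1$. Thus \eqref{e.dual} is an infimum of continuous functions of $(f,\mu)$.
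\end{proof}

Apply \eqref{e.dual} to $f^N$ and the Birkhoff sum $S_N\psi$, and let $N\to\infty$. This gives
\begin{equation}\label{e.radius}
F_\mu(f)+\int\psi\,d\mu\le\log\lambda_{f,\psi}\le P_f(\psi),
\end{equation}
where the second inequality holds because $f^{-N}(x)$ is $(N,\delta)$-separated for a fixed $\delta>0$.

\begin{Lemma}\label{l.ruelle}
For $f\in\cF^1$ we have $F_\mu(f)\le h_\mu(f)\le F_\mu(f)+\Lambda^-_\mu(f)$. If $d=1$, then $h_\mu(f)=F_\mu(f)$.
\end{Lemma}

\begin{proof}
The first inequality follows from $h_\mu(f,\cP)\ge H_\mu(\cP\mid f^{-1}\mathcal B)$. For the second, let $g=f^N$ and fix a finite partition $\cP$ such that $g$ is injective on balls of radius $2\operatorname{diam}\cP$. Let $\cQ$ be the Voronoi partition of a maximal $\varepsilon$-separated set. Then
$$h_\mu(g,\cQ)\le H_\mu(\cQ\mid g^{-1}\cQ)\le H_\mu(\cP\mid g^{-1}\cQ)+H_\mu(\cQ\mid\cP\vee g^{-1}\cQ).$$
As $\varepsilon\to0$, the left side tends to $h_\mu(g)$ and $H_\mu(\cP\mid g^{-1}\cQ)$ tends to $F_\mu(g)$. For small $\varepsilon$, the atom of $\cP\vee g^{-1}\cQ$ containing $x$ lies in the image of the ball of radius $2\varepsilon$ at $g(x)$ under the inverse branch through $x$. Since $Dg$ is uniformly continuous, this image meets at most $C\|\ext Dg(x)^{-1}\|$ atoms of $\cQ$, where $C$ depends only on $M$. Hence
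$$Nh_\mu(f)\le NF_\mu(f)+\log C+\int\log\|\ext(Df^N)^{-1}\|\,d\mu .$$
Divide by $N$ and let $N\to\infty$. If $d=1$, an ergodic measure with $\Lambda^-_\mu>0$ has zero entropy, by Ruelle's inequality $h_\mu\le\Lambda^+_\mu$. So $h_\mu=F_\mu$ for all ergodic measures, and then for all measures.
\end{proof}

\subsection{Hyperbolic times}
The free energy of an expanding measure survives $C^0$ perturbations. The proof combines Katok's horseshoe construction \cite{Ka} with the hyperbolic times of \cite{ABV}.

\begin{Lemma}\label{l.lsc}
If $(f_n,\phi_n)$ converges uniformly to $(f,\phi)\in\cE$, then $\liminf_nP_{f_n}(\phi_n)\ge P_f(\phi)$.
\end{Lemma}

\begin{proof}
We show that the lower limit is at least $h_\mu(f)+\int\phi\,d\mu$ for every ergodic expanding $\mu$. After passing to an iterate and to a suitable ergodic component, we may assume that $\int\log\|Df^{-1}\|\,d\mu<-2c<0$. The pressure is $1$-Lipschitz in the potential, so we may also take $\phi_n=\phi$.

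Call $m$ a hyperbolic time for $x$ if $\prod_{j=m-k}^{m-1}\|Df(f^jx)^{-1}\|\le e^{-2ck}$ for $1\le k\le m$. For all small $\delta$, uniform continuity of $Df$ then gives an inverse branch $\tau_x$ of $f^m$ on $B(f^mx,\delta)$ such that $f^{m-k}\circ\tau_x$ takes values in $B(f^{m-k}x,e^{-ck}\delta)$ for $0\le k\le m$; see \cite[Lemma~5.2]{ABV}. Given $\eta>0$, take $\delta$ so small that, in addition, Lemma~\ref{l.katok} holds at scale $5\delta$ and $\phi$ varies by less than $\eta$ over distances up to $2\delta$.

In the natural extension, the backward orbits with $\prod_{j=1}^k\|Df(x_{-j})^{-1}\|\le e^{-2ck}$ for all $k\ge1$ have positive measure, by the maximal ergodic theorem. So do those among them with $x_0$ in a suitable ball $B=B(z,\delta/4)$. By ergodicity there are $a>0$ and arbitrarily large $m$ such that the points of $B\cap f^{-m}B$ with hyperbolic time $m$ have measure at least $a$. For such a large $m$, we find among them an $(m,5\delta)$-separated set $E$ with
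$$\#E\ge e^{m(h_\mu(f)-\eta)}\quad\text{and}\quad S_m\phi\ge m\Big(\int\phi\,d\mu-\eta\Big)\ \text{ on }E .$$

Let $D$ and $D'$ be the closed balls at $z$ of radii $\delta/2$ and $\delta/3$. As $m$ is large, $K_x=\tau_x(D)\subset D'$ for $x\in E$. For large $n$, each $f_n^m\circ\tau_x$ is close to the identity on $D$, so $f_n^m(K_x)\supset D'$ by Brouwer's theorem. Hence every word of length $k$ in the sets $K_x$ is the itinerary of some point under $f_n^m$. The $f_n$-orbit of this point stays within $2\delta$ of the corresponding segments of $f$-orbits. Different words give $(km,\delta)$-separated points. Thus $P_{f_n}(\phi)\ge h_\mu(f)+\int\phi\,d\mu-3\eta$.
\end{proof}

\section{Equilibrium stability}\label{s.stab}

\begin{proof}[Proof of Theorem~\ref{A}]
By Lemma~\ref{l.ruelle}, $h_{\mu_n}(f_n)-F_{\mu_n}(f_n)\to0$. Take any subsequence along which the pressures converge and $\mu_n\to\mu$. Then $\mu$ is $f$-invariant, and Lemmas~\ref{l.lsc}, \ref{l.fold} and~\ref{l.ruelle} give
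$$P_f(\phi)\le\lim_nP_{f_n}(\phi_n)\le F_\mu(f)+\int\phi\,d\mu\le h_\mu(f)+\int\phi\,d\mu\le P_f(\phi).$$
So equality holds throughout, and $\mu=\mu_{f,\phi}$.
\end{proof}

For general perturbations we need two estimates. In both, $1<r<\infty$, the maps $f_n$ converge to $f$ in $\cF^r$, and $\mu_n\in\mathbb P_{f_n}(M)$ are ergodic measures converging to $\mu$.

\begin{Prop}\label{p.any}
In any dimension,
$$\limsup_{n\to\infty}\Big(h_{\mu_n}(f_n)+\frac{\Lambda^+_{\mu_n}(f_n)}{r-1}\Big)\le h_\mu(f)+\frac{\Lambda^+_\mu(f)}{r-1}.$$
\end{Prop}

This is the semicontinuity property that underlies the construction of symbolic extensions; see \cite{DM,Bu12,BL} and, for arbitrary dimension, \cite{LY2,SE}. For varying $C^{1,\alpha}$ diffeomorphisms with $d\le3$ it is in \cite{LY1}. We use it as a tool and claim no priority for it. We include a proof because we need it for varying non-invertible maps and for every $r$.

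\begin{Prop}\label{p.surf}
Let $d=2$ and suppose that $h_{\mu_n}(f_n)>0$ for all $n$. Then almost every ergodic component $\mu_x$ of $\mu$ has at most one negative exponent, and
$$\limsup_{n\to\infty}h_{\mu_n}(f_n)\le\int\max\Big\{h_{\mu_x}(f),\ F_{\mu_x}(f)+\frac1r\Lambda^-_{\mu_x}(f)\Big\}\,d\mu(x).$$
\end{Prop}

The following lemma turns these estimates into stability.

\begin{Lemma}\label{l.crit}
Let $(f,\phi)\in\cE$ with $f\in\cF^r$. Suppose that $\mu=\mu_{f,\phi}$ whenever $f_n\to f$ in $\cF^r$, the measures $\mu_n\in\mathbb P_{f_n}(M)$ are ergodic, $\mu_n\to\mu$ and
\begin{equation}\label{e.opt}
\liminf_nh_{\mu_n}(f_n)+\int\phi\,d\mu\ge P_f(\phi).
\end{equation}
Then there are $\eta>0$ and a neighborhood $\mathcal U$ of $(f,\phi)$ in $\cF^r\times C^0(M)$ such that, for $(g,\psi)\in\mathcal U$, every ergodic $\nu$ with $h_\nu(g)+\int\psi\,d\nu>P_f(\phi)-\eta$ is expanding. Moreover, the conclusions of Theorem~\ref{B} hold.
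\end{Lemma}

\begin{proof}
If the first assertion failed, we would find a convergent sequence of non-expanding ergodic measures satisfying \eqref{e.opt}. Its limit would be $\mu_{f,\phi}$, contradicting the openness of expansion.

By Lemma~\ref{l.lsc} we may assume that $P_g(\psi)>P_f(\phi)-\eta$ on $\mathcal U$. Fix $(g,\psi)\in\mathcal U$ and take ergodic measures whose free energies tend to $P_g(\psi)$. They are eventually expanding, so their entropy equals their folding entropy. By Lemmas~\ref{l.fold} and~\ref{l.ruelle}, any accumulation point is an equilibrium state. Almost every ergodic component of an equilibrium state of $(g,\psi)$ is again an equilibrium state, hence is expanding. Now Theorem~\ref{A} gives the convergence of the equilibrium states and of the pressure.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Let $f_n\to f$ in $\cF^r$ and let $\mu_n\to\mu$, with $\mu_n$ ergodic for $f_n$. We claim that
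\begin{equation}\label{e.usc}
\limsup_nh_{\mu_n}(f_n)\le\limsup_nh^r_{\mu_n}(f_n)\le h^r_\mu(f).
\end{equation}
The first inequality is Lemma~\ref{l.ruelle}. For $r=1$ the second is the semicontinuity of $F$ and $\Lambda^-$. For $1<r<\infty$ it follows from Proposition~\ref{p.any}, Lemma~\ref{l.fold} and the identity
$$h^r_\mu=\frac{r-1}r\Big(h_\mu+\frac{\Lambda^+_\mu}{r-1}\Big)+\frac1r\Big(F_\mu-\int\log|\det Df|\,d\mu\Big).$$
The case $r=\infty$ follows from the finite cases by passing to the limit.

If $\nu$ is expanding, then $h^r_\nu=h_\nu$. So \eqref{gap} and the uniqueness of $\mu_{f,\phi}$ give $h^r_\nu(f)+\int\phi\,d\nu\le P_f(\phi)$ for every ergodic $\nu$, with equality only for $\nu=\mu_{f,\phi}$. If \eqref{e.opt} holds, then \eqref{e.usc} and the ergodic decomposition force $\mu=\mu_{f,\phi}$. Lemma~\ref{l.crit} concludes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C}]
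We have just checked the hypothesis of Lemma~\ref{l.crit} for $r=\infty$. So the non-expanding ergodic measures of $f$ have free energy at most $P_f(\phi)-\eta$, for some $\eta>0$. Then \eqref{gap} holds for every $r>\eta^{-1}\sup_\mu\Lambda^-_\mu(f)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
Take a sequence as in Lemma~\ref{l.crit}. If $h_{\mu_n}(f_n)=0$ infinitely often, then \eqref{e.opt} shows that $\mu$ is an equilibrium state. Otherwise Proposition~\ref{p.surf} applies. Its integrand plus $\int\phi\,d\mu_x$ is at most $P_f(\phi)$, with equality only if $\mu_x=\mu_{f,\phi}$. This follows from \eqref{gap2}, from $F\le h$ and from uniqueness. In both cases $\mu=\mu_{f,\phi}$, and Lemma~\ref{l.crit} applies.

If an ergodic $\mu$ has exactly one negative exponent, then $\Lambda^-_\mu(f)\le\int\log\|Df^{-1}\|\,d\mu$. So the last assertion of the theorem follows from \eqref{e.radius}.
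\end{proof}

\section{Entropy in arbitrary dimension}\label{s.any}

In this section we prove Proposition~\ref{p.any}. As in Yomdin's method \cite{Yo}, we cover a dynamic ball by pieces of bounded $C^r$ size. We describe the pieces by equations in a large but bounded number of variables, and count them by following a Jacobian.

\subsection{Charts for sublevel sets}
Put $I^m=[-1,1]^m$ and $Q^m=[-2,2]^m$. In this section $|\cdot|$ is the largest absolute value of an entry of a vector or matrix, and $\|\cdot\|$ is the Euclidean norm or the associated operator norm. Let $s=k+\alpha$, with $k\ge0$ an integer and $0<\alpha\le1$. We denote by $|\Phi|_s$ the maximum of the sup norms of the partial derivatives of $\Phi$ of orders $1,\dots,k$ and of the $\alpha$-H\"older constants of those of order $k$. Put $\|\Phi\|_{C^s}=\sup|\Phi|+|\Phi|_s$. If $s>1$ and $|\theta|_s$ is bounded, then $|\Phi\circ\theta|_s\le C|\Phi|_s|\theta|_s$.

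A \emph{chart} is a $C^\infty$ map $\theta:Q^m\to Q^m$. A family of charts \emph{covers} a set if the sets $\theta(I^m)$ do. To \emph{subdivide} with ratio $\rho\le1/2$ is to precompose with $O(\rho^{-m})$ charts $t\mapsto z+\rho t$ which cover $I^m$. We use two standard facts, valid for $s>1$.

\smallskip
\noindent\textbf{(T)} Suppose $|u|_s=O(1)$ and $|\theta|_s=O(\ell)$. Let $T$ be the Taylor polynomial of $u$ of degree $k$ at a point within $O(\ell)$ of the image of $\theta$. Then $\|(u-T)\circ\theta\|_{C^s}=O(\ell^s)$. This is Taylor's formula after rescaling by $\ell$.

\smallskip
\noindent\textbf{(I)} Given $\sigma>0$, there are $\kappa,K>0$ with the following property. For each $\varphi:Q^m\to\R$ with $|\varphi|_s\le1$ there are at most $K$ maps $\Gamma:Q^{m-1}\to[-\frac32,\frac32]^m$ with $\varphi\circ\Gamma=0$. Up to a permutation of coordinates, each has the form $\Gamma(t)=(z+\kappa t,\gamma(t))$ with $|\gamma|_s\le K$. Every $x\in I^m$ with $|D\varphi(x)|\ge\sigma$ and $|\varphi(x)|\le\kappa$ equals $\Gamma(t)+(0,y)$ for one of these maps, with $t\in I^{m-1}$ and $|y|\le K|\varphi(x)|$. This is the implicit function theorem, applied at a net of such points $x$.

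\begin{Lemma}\label{l.charts}
Given $0<s\le r$, $\tau>0$ and integers $m,q$, there is $C$ with the following property. Let $\Phi:Q^m\to\R^q$ satisfy $|\Phi|_s\le1$, and let $0<\ell\le1/2$. Then $\{x\in I^m:|\Phi(x)|\le\ell^s\}$ is covered by finitely many charts $\theta$, with weights $p_\theta$, such that
\begin{equation}\label{e.chart}
|\theta|_r\le\ell,\qquad|\Phi\circ\theta|_s\le\ell^s,\qquad p_\theta\ge\ell^m,\qquad|\det D\theta|\ge\ell^{sm}p_\theta^{1-s},
\end{equation}
and $\sum_\theta p_\theta\le C\ell^{-\tau}$.
\end{Lemma}

Before the proof we record a consequence of the case $s-1$, where $s>1$. Apply that case to $D\Phi$ with $\ell=\rho$, discard the charts which miss the sublevel set, and use $D(\Phi\circ\theta)=(D\Phi\circ\theta)D\theta$. We find that $\{x\in I^m:|D\Phi(x)|\le\rho^{s-1}\}$ is covered by charts with
\begin{equation}\label{e.zoom}
|\theta|_r\le\rho,\quad|\Phi\circ\theta|_s\le C\rho^s,\quad p_\theta\ge\rho^m,\quad|\det D\theta|\ge\rho^{(s-1)m}p_\theta^{2-s},
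\end{equation}
and $\sum p_\theta\le C\rho^{-\tau}$, where $C$ does not depend on $\rho$.

\begin{proof}[Proof of Lemma~\ref{l.charts}]
If $s\le1$, subdivide with ratio $\ell$ and take $p_\theta=\ell^m$. The case $m=0$ is trivial. So let $s>1$ and $m\ge1$, and assume the lemma for $s-1$ in all dimensions and for $s$ in dimension $m-1$.

It is enough to obtain \eqref{e.chart} up to bounded factors. Indeed, since $s>1$, we can restore \eqref{e.chart} by subdividing and then multiplying the weights by a constant. This changes the total weight by a bounded factor. Let $W(\ell)$ be the supremum over $\Phi$ of the infimum of the total weights of covers satisfying \eqref{e.chart}. By this remark, $W$ is bounded on each interval $[\ell_0,1/2]$. Fix a small $\rho$, and let $\ell$ be small in terms of $\rho$. We split the sublevel set in two parts.

\emph{Points with $|D\Phi|\le\rho^{s-1}$.} Take the charts \eqref{e.zoom}, with $\tau/2$ in place of $\tau$. Since $p_\theta\ge\rho^m$, they satisfy \eqref{e.chart} at scale $\rho$ up to a constant, which we remove as above. Cover the sublevel set of each $\rho^{-s}\Phi\circ\theta$ at scale $\ell/\rho$ by charts $\theta'$. The charts $\theta\circ\theta'$, with weights $p_\theta p_{\theta'}$, satisfy \eqref{e.chart} up to a constant. So this part requires total weight at most $C_1\rho^{-\tau/2}W(\ell/\rho)$, with $C_1$ independent of $\rho$.

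\emph{Points with $|D\Phi|>\rho^{s-1}$.} Here constants may depend on $\rho$. Apply (I) to each component of $\Phi$. Each point in question is $\Gamma(t)+(0,y)$ with $|y|\le K\ell^s$, for one of boundedly many $\Gamma$. For some constant $K'$ we have $|\Phi(\Gamma(t))|\le K'\ell^s$ and $|\Phi\circ\Gamma|_s\le K'$. Apply the lemma in dimension $m-1$ to $\Phi\circ\Gamma/K'$. For each resulting chart $\theta'$, let $T$ be the Taylor polynomial of $\gamma$ at $\theta'(0)$, and put
$$\theta(t,y)=\big(z+\kappa\theta'(t),\ T(\theta'(t))+K''\ell^sy\big),\qquad p_\theta=p_{\theta'}.$$
By (T), these are charts covering the points in question if the constant $K''$ is large, and $\|\theta-\Gamma\circ\theta'\|_{C^s}=O(\ell^s)$. We have $|\theta|_r=O(\ell)$ and $|\det D\theta|=\kappa^{m-1}K''\ell^s|\det D\theta'|$. Moreover
$$\|\Phi\circ\theta-\Phi\circ\Gamma\circ\theta'\|_{C^s}=O(\ell^s).$$
To see this, replace $\Phi$ by its Taylor polynomial using (T), and recall that composition with a polynomial is Lipschitz on bounded subsets of the algebra $C^s$. Thus \eqref{e.chart} holds up to constants, and this part requires total weight at most $C(\rho)\ell^{-\tau}$.

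Choose $\rho$ with $C_1\rho^{\tau/2}\le1/2$. For small $\ell$ we have shown that
$$\ell^\tau W(\ell)\le\tfrac12(\ell/\rho)^\tau W(\ell/\rho)+C(\rho).$$
Hence $\ell^\tau W(\ell)$ is bounded.
\end{proof}

\subsection{Counting orbits in a dynamic ball}
Fix $b>1/(r-1)$, so close to $1/(r-1)$ that $b(r-2)\le1$.

\begin{Lemma}\label{l.count}
Let $g_j:Q^d\to\R^d$, for $0\le j<k$, satisfy $|g_j-A_j|_r\le1$ with $A_j$ linear. Let $X$ be a set of orbits $(x_0,\dots,x_k)$ in $I^d$, with $x_{j+1}=g_j(x_j)$ and
$$\|\ext D(g_{k-1}\circ\dots\circ g_0)(x_0)\|\ge e^\chi .$$
If any two of these orbits are $\delta$ apart at some time, then
$$\#X\le C_\delta\,C^k\Big(e^{-\chi}\prod_{j<k}\|\ext A_j\|\Big)^b.$$
Here $C$ depends only on $r,d,b$, and $C_\delta$ only on these and $\delta$.
\end{Lemma}

\begin{proof}
Fix $m_0>d$ with $m_0(b(r-1)-1)\ge brd+2$. A \emph{system at time $j$} consists of maps $\Phi:Q^m\to\R^{m-d}$ and $\pi_0,\dots,\pi_j:Q^m\to Q^d$, all with $|\cdot|_r\le1$, where $d\le m<m_0+d$. It \emph{carries} an orbit at $t\in I^m$ if $\Phi(t)=0$ and $\pi_i(t)=x_i$ for $i\le j$.

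For each orbit in $X$, choose a homogeneous exterior form $\omega_k$ of norm one on $\R^d$ whose pullbacks $\omega_j=Dg_j(x_j)^*\omega_{j+1}$ satisfy $\|\omega_0\|\ge e^\chi$. If a system carries the orbit at $t$, put
$$J=\|d\Phi_1\wedge\dots\wedge d\Phi_{m-d}\wedge\pi_j^*\omega_j\|\quad\text{at }t.$$
Then $J\le C\|\omega_j\|$. If the seminorms of the maps are only bounded by a constant, subdivision yields boundedly many systems and divides $J$ by a bounded factor. We do this tacitly in the first two of the following operations.

\emph{Advance}, used when $m<m_0$ and $j<k$. Let $B=(\mathrm{Id}+A_jA_j^T)^{-1/2}$. Then $\|B\|\le1$, $\|BA_j\|\le1$ and $\det B\ge2^{-d/2}\|\ext A_j\|^{-1}$. Add variables $y\in Q^d$, append to $\Phi$ the $d$ components of $B(y-g_j(\pi_j(t)))$, and put $\pi_{j+1}=y$. Modulo the differentials of the new components, $\pi_{j+1}^*\omega_{j+1}$ equals $\pi_j^*\omega_j$. Looking at the terms which contain all the $dy_i$, we see that the new $J$ is at least $\det B$ times the old one.

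\emph{Eliminate}, used when $m\ge m_0$, for the points with $|D\Phi(t)|>\rho^{r-1}$. The constant $\rho$ is fixed in the next paragraph. By (I), these points lie on boundedly many graphs $\Gamma$, on each of which some component $\Phi_i$ vanishes. Drop $\Phi_i$ and compose the other maps with $\Gamma$. For any form $\Omega$ we have $\|d\Phi_i\wedge\Omega\|=\|d\Phi_i\|\,\|\Omega|_{\ker d\Phi_i}\|$. So the new $J$ is at least $C^{-1}$ times the old one.

\emph{Zoom}, used when $m\ge m_0$, for the points with $|D\Phi(t)|\le\rho^{r-1}$. Take the charts \eqref{e.zoom} with $s=r$ and $\tau=1$. Replace $\Phi$ by $(C\rho^r)^{-1}\Phi\circ\theta$ and $\pi_i$ by $\pi_i\circ\theta$. For small $\rho$ this is a system and $\|D\theta\|\le1$. Pulling back by $\theta$ therefore multiplies the norm of a form by at least $|\det D\theta|$. So $J$ is multiplied by at least
$$G_\theta=(C\rho^r)^{d-m}\rho^{(r-1)m}p_\theta^{2-r}=C^{d-m}\rho^{rd-m}p_\theta^{2-r}.$$
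Using $p_\theta\ge\rho^m$ and $b(r-2)-1\le0$, we get
$$\sum_\theta G_\theta^{-b}\le C'\rho^{m(b(r-1)-1)-brd}\sum_\theta p_\theta\le C''\rho .$$
We fix $\rho$ so small that this sum is at most $1/2$ for all $m_0\le m<m_0+d$.

Start at time $0$ with $m=d$, no equations and $\pi_0=\mathrm{id}$. The operations generate a tree of systems, whose terminal nodes are those with $j=k$ and $m<m_0$. Each branch contains at most $k$ advances and $dk$ eliminations. Each orbit in $X$ is carried along some branch. This branch is finite, because $J$ is positive and bounded above, and every zoom multiplies it by at least $2^{1/b}$. At its terminal node $J\le C$, so the zooms along it satisfy
$$\prod G_\theta\le C^ke^{-\chi}\prod_j\|\ext A_j\| .$$

Give mass $G_\theta^{-b}$ to each zoom edge and a small constant mass to every other edge, so that the edges leaving any node have total mass at most one. The products of the masses along the terminating branches then add up to at most one. By the last inequality, at most $C^k(e^{-\chi}\prod_j\|\ext A_j\|)^b$ terminal nodes are used by $X$. The maps $\pi_i$ are uniformly Lipschitz and $m$ is bounded, so each node carries at most $C_\delta$ orbits of $X$.
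\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.any}]
Fix $N$ and let $g=f_n^N$. Along an orbit $z_j=g^j(z)$, read $g$ in the exponential charts at the points $z_j$, rescaled by $\varepsilon$. If $\varepsilon$ is small, independently of $n$ and $z$, the resulting maps satisfy $|g_j-A_j|_r\le1$ with $A_j=Dg(z_j)$. Fix a finite partition $\cP$ of diameter less than $\varepsilon$ with $\mu(\partial\cP)=0$.

Let $\nu$ be ergodic for $g$ and let $\eta>0$. For large $k$ there is a set of measure at least $1/2$ which meets at most $e^{k(h_\nu(g,\cP)+\eta)}$ atoms of $\bigvee_{j\le k}g^{-j}\cP$, and on which
\begin{align*}
\sum_{j<k}\log\|\ext Dg\circ g^j\|&\le k\Big(\int\log\|\ext Dg\|\,d\nu+\eta\Big),\\
\log\|\ext Dg^k\|&\ge k(\Lambda^+_\nu(g)-\eta).
\end{align*}
In each of these atoms choose a point $z$ of the set and apply Lemma~\ref{l.count}. Comparing with Lemma~\ref{l.katok} and letting $\eta\to0$, we obtain
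$$h_\nu(g)+b\Lambda^+_\nu(g)\le h_\nu(g,\cP)+b\int\log\|\ext Dg\|\,d\nu+\log C .$$
By averaging over its ergodic components for $g$, the same holds for $\mu_n$. Since $\mu(\partial\cP)=0$, we have $\limsup_nh_{\mu_n}(f_n^N,\cP)\le h_\mu(f^N,\cP)\le Nh_\mu(f)$. Therefore
$$\limsup_n\big(h_{\mu_n}(f_n)+b\Lambda^+_{\mu_n}(f_n)\big)\le h_\mu(f)+\frac bN\int\log\|\ext Df^N\|\,d\mu+\frac{\log C}N .$$
Let $N\to\infty$ and then $b\to1/(r-1)$.
\end{proof}

\section{Entropy on surfaces}\label{s.surf}

We now prove Proposition~\ref{p.surf} by following the preimages of a curve. While the curve is nearly straight, it creates almost no entropy at small scales. While it is tightly folded, it may create entropy at rate $\Lambda^-/r$, but then its position at large scale is determined by the choice of inverse branches, which costs only folding entropy. The division of time into two regimes is inspired by the work of Buzzi, Crovisier and Sarig \cite{BCS} and of Burguet \cite{Bu24} on diffeomorphisms. Lemma~\ref{l.step} below interpolates between the subdivisions of \cite{Yo} and \cite{Bu12}.

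\subsection{Reductions}
We may assume that $h_{\mu_n}(f_n)\to h^*$. By the stable manifold theorem \cite{RS} and recurrence, an ergodic measure with two negative exponents is carried by a hyperbolic attracting periodic orbit. There are countably many such orbits. If $\mu$ charged one of them, then for large $n$ the ergodic measure $\mu_n$ would charge the basin of its continuation, and would have zero entropy. This proves the first assertion of the proposition. It also gives
\begin{equation}\label{e.top}
\frac1N\int\log^+\|(Df^N)^{-1}\|\,d\mu\longrightarrow\Lambda^-_\mu(f).
\end{equation}

Fix $N\ge2$. In this section, constants $C$ and $O(1)$ do not depend on $N$. Put $g=f^N$ and $g_n=f_n^N$. Among the ergodic components of $\mu_n$ for $g_n$, choose one, $\nu_n$, with the least integral of $\log^+\|Dg^{-1}\|$. Passing to a subsequence, $\nu_n\to\nu$, where $\nu$ is $g$-invariant and $\frac1N\sum_{i<N}f^i_*\nu=\mu$.

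Write $h(y)$, $F(y)$ and $\Lambda(y)$ for the values of $h$, $F$ and $\Lambda^-$ on the $g$-ergodic component of $y$. They are $N$ times the corresponding values for $f$. These functions are $f$-invariant, so they have the same joint distribution under $\nu$ and $\mu$. By \eqref{e.top},
$$e_N:=\int\big(\log^+\|Dg^{-1}\|-\Lambda\big)\,d\nu\quad\text{satisfies}\quad0\le e_N\le o(N).$$
It therefore suffices to prove that
\begin{equation}\label{e.goal}
Nh^*\le\int\max\{h,F+\Lambda/r\}\,d\nu+Ce_N+C\log N .
\end{equation}

By \eqref{e.dual} there is a continuous function $p>0$, of the form $e^\psi/(\cL_{g,\psi}1\circ g)$, such that
\begin{equation}\label{e.p}
\sum_{g(y)=x}p(y)=1\ \text{ for all }x,\qquad-\int\log p\,d\nu\le F_\nu(g)+1 .
\end{equation}

\subsection{Preimages of a curve}
Embed $M$ isometrically in a Euclidean space, and use Euclidean norms in the definition of $|\cdot|_r$. A \emph{piece} is a $C^r$ immersion $\sigma:[0,1]\to M$ together with a number $\ell$ such that $|\sigma|_r\le\ell\le\varepsilon$. The \emph{depth} of a parameter $t$ is $u=\log(\ell/\|\sigma'(t)\|)\ge0$. Given an inverse branch $\tau$ of $g_n$ along $\sigma$, we attach to $t$ the numbers
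$$a=\log^+\|D\tau(\sigma(t))\|,\qquad s=\log\frac{\|(\tau\circ\sigma)'(t)\|}{\|\sigma'(t)\|},$$
$$w=\max\Big\{s-u,\frac ar\Big\},\qquad c=\frac{a-w}{r-1}.$$
Note that $0\le c\le a/r$. Call $t$ \emph{wide} if $s-u>a/r$, and \emph{narrow} otherwise. The \emph{type} of $t$ consists of this alternative and the integer parts of $a$ and $w$. There are at most $CN^2$ types, and the type determines $c$ up to $O(1)$.

We take $\varepsilon$ so small, depending on $N$ and $p$, that the following hold for all large $n$ and all pieces:
\begin{itemize}
\item $|\tau\circ\sigma|_r\le Ce^a\ell$, with $a$ evaluated at any parameter;
\item $\sum_\tau\max(p\circ\tau\circ\sigma)\le2$, where the sum is over all inverse branches;
\item a set of diameter at most $\varepsilon$ meets at most one of the curves $\tau\circ\sigma$.
\end{itemize}
The first is possible because the nonlinear terms in the chain rule are at most $C_N\ell^{\min\{r,2\}}$. Fix a finite partition $\cP$ of diameter less than $\varepsilon$ with $\nu(\partial\cP)=0$.

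\begin{Lemma}\label{l.step}
Fix a piece, an inverse branch $\tau$ and a type. If the type is wide, fix also the atom of $\cP$ containing $\tau(\sigma(t))$. The corresponding parameters $t$ are covered by at most $Ce^c$ intervals $J$, such that each affine reparametrization of $\tau\circ\sigma|_J$ is a piece. The depth $u'$ of $t$ in the new piece satisfies
\begin{equation}\label{e.depth}
u'-u=a-s-(r-1)c+O(1).
\end{equation}
\end{Lemma}

\begin{proof}
Use the values $a,w,c$ of one parameter of the given type, and write $\tilde\sigma=\tau\circ\sigma$. Cut $[0,1]$ into $O(e^c)$ intervals of length at most $\kappa e^{-c}$, where $\kappa$ is a small constant. On each of them, $\tilde\sigma'$ is the sum of its Taylor polynomial $T$ and a remainder. After rescaling any subinterval to $[0,1]$, the remainder has $C^{r-1}$ norm at most
$$Ce^a\ell\,(\kappa e^{-c})^{r-1}=C\kappa^{r-1}\ell e^w.$$
The speed of $\tilde\sigma$ is $\ell e^{s-u}$. So the parameters of our type lie in $\{\|T\|<C\ell e^w\}$, which is a union of boundedly many intervals. Let $J$ be any subinterval of one of them. By equivalence of norms on polynomials of bounded degree, the reparametrization of $\tilde\sigma|_J$ has seminorm at most $\ell':=C_1|J|\ell e^w$. With this choice of $\ell'$ we have $u'=w-s+u+O(1)$, which is \eqref{e.depth}.

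It remains to arrange that $\ell'\le\varepsilon$. In the narrow case $w=c$, so $\ell'\le C\ell$, and a bounded further subdivision suffices. In the wide case the speed at our parameters is comparable to $\ell e^w$. So we may restrict to boundedly many intervals, on each of which one coordinate of $T$ has modulus greater than $\ell e^w/C$. If $\kappa$ is small, the same coordinate of $\tilde\sigma$ is monotone there, with speed at least $\ell e^w/(2C)$. In each such interval, the parameters sent to the given atom lie in a subinterval of length $O(\varepsilon/(\ell e^w))$. Again a bounded subdivision suffices.
\end{proof}

\subsection{Counting backward orbits}
We write backward orbits of $g_n$ as $(y_j)_{j\ge0}$, with $g_n(y_{j+1})=y_j$. Fix a countable family of pieces such that every nontrivial arc in $M$ meets one of them. Short segments of rational coordinate lines in an atlas will do.

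By Ruelle's inequality, $\nu_n$ has a positive exponent. The unstable manifold theorem \cite{RS} gives, for every $\delta>0$ and almost every backward orbit $(x_j)$, an arc through $x_0$ whose points have backward orbits $(y_j)$ with $\dist(x_j,y_j)\le\delta/3$ for all $j$. Take $\delta=\delta_n\le1/n$ as in Lemma~\ref{l.katok}, with $\eta=1$. A single piece $\sigma_0$ meets these arcs for a set of backward orbits of positive outer measure. We may assume that the empirical measures converge to $\nu_n$ uniformly on this set. Apply Lemma~\ref{l.katok} to the corresponding points $x_m$. For all large $m$ we get a set $Y$ of backward orbits $(y_0,\dots,y_m)$ starting on $\sigma_0$, pairwise $\delta/3$-separated, with
\begin{equation}\label{e.Y}
\#Y\ge\exp\big(m(Nh_{\mu_n}(f_n)-1)\big).
\end{equation}
If $m=m_n$ grows fast enough, their empirical measures tend to $\nu$ as $n\to\infty$.

Lemma~\ref{l.step} attaches to each orbit in $Y$ a chain of pieces $\sigma_0,\dots,\sigma_m$, with a marked parameter of $\sigma_j$ sent to $y_j$. All the curves $g_n^i\circ\sigma_m$, $0\le i\le m$, have speed at most $\varepsilon$. So at most $C/\delta$ orbits share a chain. Let $v_j$ be the unit tangent vector and $u_j$ the depth at the marked parameter. We obtain a sequence $\omega_j=(y_j,v_j,u_j)$ in the compact space $T^1M\times[0,\infty]$. The numbers $a,s,c$ of the first step are continuous functions of $(\omega_0,\omega_1)$, since
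$$a=\log^+\|Dg_n(y_1)^{-1}\|,\qquad s=-\log\|Dg_n(y_1)v_1\|,$$
and we set $c=a/r$ when $u_0=\infty$. These functions converge uniformly as $n\to\infty$.

For a word $W$ of length $K$ in the atoms of $\cP$, let $q(W)$ be the $\nu$-measure of the corresponding $g$-cylinder plus $(\#\cP)^{-K}$. Then $\sum_Wq(W)=2$. Define
$$I'=-\frac1K\log q\big(\cP(y_K),\dots,\cP(y_1)\big),\qquad I''=-\frac1K\sum_{j=1}^K\log p(y_j).$$
By the Shannon--McMillan--Breiman theorem in $L^1$, we can fix $K$ so that
\begin{equation}\label{e.smb}
\int(I'-h)^+\le1
\end{equation}
with respect to the natural extension of $\nu$. By \eqref{e.depth}, the increments of the depth are bounded in terms of $N$, and a wide parameter has $u<s\le CN$. So there is $U$ such that $u_0>U$ forces the next $K$ steps to be narrow. Put
$$I=\min\{I',I''\}\ \text{ if }u_0>U,\qquad I=I'\ \text{ otherwise}.$$
We write $c_j$ and $I_j$ for the values on the sequence shifted $j$ times.

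Fix a chain up to time $j$. For each continuation up to time $j+K$, take the largest value of $\exp(-c_j-\dots-c_{j+K-1}-KI_j)$ among the orbits which follow it. \emph{The sum of these values is at most $(CN^2)^K$.} To see this, use
$$e^{-KI}\le e^{-KI'}+\mathbf 1_{\{u_0>U\}}e^{-KI''}.$$
For the first term, fix the word $W$ and the $K$ types. The word determines the branches, so Lemma~\ref{l.step} leaves at most $\prod_iCe^{c_i}$ continuations. Now sum over types and words. For the second term all steps are narrow, so at each step we need only fix the type and the branch. We then use $\sum_\tau\max(p\circ\tau\circ\sigma)\le2$.

Multiply these bounds over the times $j\equiv i\pmod K$. Fewer than $2K$ steps are left over, so
$$\sum_{Y}\exp\Big(-\sum_{j<m}c_j-K\sum_{j\le m-K,\ j\equiv i}I_j\Big)\le C_n(CN^2)^m,$$
with $C_n$ independent of $m$. Average over $i$, use convexity of the exponential, and compare with \eqref{e.Y}. If $m=m_n$ is large enough, some orbit in $Y$ satisfies
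\begin{equation}\label{e.orbit}
\frac1m\sum_{j\le m-K}(c_j+I_j)\ge Nh_{\mu_n}(f_n)-C\log N .
\end{equation}

\subsection{Passing to the limit}
The empirical measures, under the shift, of the sequences $(\omega_j)$ chosen in \eqref{e.orbit} accumulate on a shift-invariant probability $\mathbb Q$ on $(T^1M\times[0,\infty])^{\mathbb N}$. Under $\mathbb Q$, the law of $(y_j)$ is the natural extension of $(g,\nu)$, and $Dg(y_{j+1})v_{j+1}$ is parallel to $v_j$. The function $I$ is bounded, and it is upper semicontinuous at $\mathbb Q$-almost every point because $\nu(\partial\cP)=0$. Hence
\begin{equation}\label{e.Q}
Nh^*\le\int(c+I)\,d\mathbb Q+C\log N .
\end{equation}
The increments of the depth are bounded, so $Z=\{u_0=\infty\}$ is invariant modulo $\mathbb Q$. The relation \eqref{e.depth} holds almost everywhere outside $Z$. Denote Birkhoff averages by a bar. Almost everywhere we have $\bar a\ge\Lambda$, and $-\overline{\log p}\ge F$ by \eqref{e.dual}. The first difference has integral $e_N$. By \eqref{e.p}, the second has integral at most $1$.

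On $Z$ we have $c=a/r$ and $I\le I''$. Therefore
$$\int_Z(c+I)\,d\mathbb Q\le\int_Z(F+\Lambda/r)\,d\mathbb Q+e_N+1 .$$

Outside $Z$, Poincar\'e recurrence and \eqref{e.depth} give $(r-1)\bar c=\bar a-\bar s+O(1)$. The law of $(y_0,\R v_0)$ is invariant under the action of $Dg$ on the projective bundle, so $-\bar s$ is a Lyapunov exponent of $g$ at $y_0$. If $\bar s>0$, then $\bar s=\Lambda$, because there is at most one negative exponent. In that case $(r-1)\bar c\le\bar a-\Lambda+C$. If $\bar s\le0$, then $r\bar c\le\bar a\le(r-1)\bar c+C$, so $\bar c\le C$. Together with $I\le I'$ and \eqref{e.smb}, this gives
$$\int_{Z^c}(c+I)\,d\mathbb Q\le\int_{Z^c}h\,d\mathbb Q+\frac{e_N}{r-1}+C .$$
Inserting the last two estimates in \eqref{e.Q}, we obtain \eqref{e.goal}. This proves Proposition~\ref{p.surf}.

\section{Examples}\label{s.ex}

In this section we prove Theorem~\ref{E}. We create entropy by oscillations at a flat homoclinic tangency, as in \cite{Mi,DN}. A cyclic permutation of the coordinates makes all the contracting directions contribute. Horseshoes realizing a sum of exponents were obtained in the $C^1$ topology in \cite{BCF}.

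\subsection{The map}
Let $k=d-1$. Choose any $\chi_1,\dots,\chi_k>0$, and put $\chi=\sum_i\chi_i$ and
$$A=\operatorname{diag}(e^{-\chi_1},\dots,e^{-\chi_k},3^de^{\chi}).$$
The matrix $A/3$ is a product of time maps of the Hamiltonians $z_iz_d$, acting in the $(z_i,z_d)$-planes. Cut off these Hamiltonians far from the origin. We obtain a smooth diffeomorphism $G_0$ of $\R^d$ with Jacobian $3^d$, equal to $A$ on $A^{-1}B(0,3)$ and to $3\,\mathrm{id}$ outside a compact set.

Let $R(z)=(z_2,\dots,z_k,\epsilon z_d,z_1)$, where the sign $\epsilon$ is chosen so that $R\in SO(d)$. Fix $1<\xi<\min\{2,e^{\chi_1}\}$. Take a smooth path $R_t$ in $SO(d)$, equal to the identity for $t\notin(1,2)$ and to $R$ for $t$ near $\xi$. Then $S(z)=R_{\|z\|}z$ is a volume preserving diffeomorphism. Put $G=S^{-1}\circ G_0$, so that $G^{-1}=A^{-1}\circ S$ on $B(0,3)$.

Let $p=(\frac12,\dots,\frac12)$ and $q=0$ in $\mathbb T^d$. On the unit cube centered at $p$, define
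$$f(p+\kappa z)=p+\kappa G(z)\pmod{\mathbb Z^d}.$$
We take $\kappa$ so small that $f(x)=3x$ within sup-distance $1/4$ of the set $W$ of points having an integer coordinate. Then $f\in\cF^\infty$. The point $q$ is a source with $Df(q)=3\,\mathrm{id}$, and $p$ is a saddle with $\Lambda^-_{\delta_p}(f)=\chi$.

The map $f$ satisfies \eqref{star}. Indeed, the iterates of a ball under a lift of $f$ are connected open sets whose volume tends to infinity. So one of them meets $W$, and contains a small cube centered on $W$. The map triples such a cube and keeps its center in $W$, as long as its radius is at most $1/4$. Hence some iterate contains a cube of radius $3/4$, which covers the torus. The same argument applies to any $C^1$-close map that agrees with $f$ within distance $1/4$ of $W$.

\subsection{The perturbations}

\begin{Lemma}\label{l.jump}
For every $1\le r<\infty$ there are $f_n\in\cF^\infty$ satisfying \eqref{star}, with $f_n\to f$ in $C^r$, such that $\liminf_nP_{f_n}(\phi)\ge\phi(p)+\chi/r$ for all $\phi\in C^0(M)$.
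\end{Lemma}

\begin{proof}
Let $\beta$ be a smooth function supported in $\{1<\|z\|<2\}$ and equal to $1$ near $\xi e_1$. Put $\omega_n=e^{n\chi/r}/n$ and
$$Z_n(z)=z+4\epsilon e^{-n\chi}\beta(z)\sin(\omega_nz_1)\,e_d .$$
Then $\|Z_n-\mathrm{id}\|_{C^r}=O(e^{-n\chi}\omega_n^r)\to0$. Define $f_n$ as before, using $G_n=Z_n^{-1}\circ G$ in place of $G$. For large $n$ it satisfies \eqref{star}, and $f_n\to f$ in $C^r$.

Let $J$ be a small closed interval around $\xi$. Suppose that $t_j\in J$, $j\in\mathbb Z$, satisfy
\begin{equation}\label{e.rec}
t_{j+k}=4\sin(\omega_nt_j)+\epsilon\,3^{-dn}t_{j-1}.
\end{equation}
Define points $z^j$, all close to $\xi e_1$, by
$$z^j_i=e^{-n(\chi_1+\dots+\chi_{i-1})}t_{j+i-1}\quad(1\le i\le k),\qquad z^j_d=3^{-dn}e^{-n\chi}t_{j-1}.$$
Then \eqref{e.rec} gives $A^{-n}RZ_n(z^j)=z^{j+1}$. For $1\le i<n$, the first and last coordinates of $A^iz^{j+1}$ are $e^{-i\chi_1}t_{j+1}$ and $(3^de^\chi)^{i-n}t_j$. Both are uniformly smaller than $1$. At least one of them is exponentially small in $n$, and so are all the other coordinates. Hence these points lie in the unit ball, where $G_n^{-1}=A^{-1}$. It follows that $G_n^{-n}(z^j)=z^{j+1}$. Along the corresponding orbits of $f_n$, the averages of $\phi$ over $n$ steps tend to $\phi(p)$, uniformly as $n\to\infty$.

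The interval $J$ contains at least $\omega_n/C$ intervals $J_\alpha$, separated by gaps of length $\pi/\omega_n$, on each of which $4\sin(\omega_nt)$ increases from $-4$ to $4$. Fix a sequence $(\alpha_j)$ indexed by $\mathbb Z/m\mathbb Z$. Send $(t_j)\in\prod_jJ_{\alpha_j}$ to the unique point $(t'_j)$ of the same product with
$$4\sin(\omega_nt'_j)=t_{j+k}-\epsilon\,3^{-dn}t_{j-1}.$$
This map is continuous, so it has a fixed point, which solves \eqref{e.rec}. We obtain $(\omega_n/C)^m$ periodic points of $f_n$ which are $(nm,\delta_n)$-separated, with $\delta_n>0$ independent of $m$. Thus $P_{f_n}(\phi)\ge\frac1n\log(\omega_n/C)+\phi(p)-o(1)$.
\end{proof}

\subsection{The potential}
Choose $a$ with $\chi/r'<a<\chi/r$. Take smooth functions $\psi$ and $V\ge0$ such that $\psi(q)=0$, $\psi(p)=-a$, and $V$ vanishes exactly at $p$ and $q$. Put $\phi_t=\psi-tV$ and $L=\log\|Df^{-1}\|$. The measure $\delta_q$ shows that $P_f(\phi_t)\ge0$.

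Suppose that $t_n\to\infty$, and that $\nu_n$ are ergodic measures of $f$ with
$$\liminf_n\Big(h^{r'}_{\nu_n}(f)+\int\phi_{t_n}\,d\nu_n\Big)\ge0 .$$
Then $\int V\,d\nu_n\to0$, so every accumulation point has the form $(1-\alpha)\delta_q+\alpha\delta_p$. Along the corresponding subsequence, \eqref{e.usc} bounds the upper limit of the same expression by $\alpha(\chi/r'-a)$. So $\alpha=0$, the expression tends to $0$, and $\int L\,d\nu_n\to-\log3<-1$.

It follows that $P_f(\phi_t)\to0$ as $t\to\infty$. It also follows that there is $\eta>0$ such that, for all large $t$ and all ergodic $\nu$,
\begin{equation}\label{e.peak}
h^{r'}_\nu(f)+\int\phi_t\,d\nu\ge-\eta\quad\Longrightarrow\quad\int L\,d\nu<-1 .
\end{equation}
Fix such a $t$ with $P_f(\phi_t)<\chi/r-a$, and put $\phi=\phi_t$. By \eqref{e.peak}, condition \eqref{gap} holds with $r'$ in place of $r$.

We check that $\phi$ is $\frac12$-hyperbolic. A point outside $\Sigma_{1/2}(f)$ lies in $\{S_n(L+\frac12)>0\}$ for infinitely many $n$. Cover each of these sets by the dynamic balls centered at a maximal $(n,\delta)$-separated subset. This shows that the relative pressure of $\phi$ on $M\setminus\Sigma_{1/2}(f)$ is at most $P_f(\phi+s(L+\frac12))$, for every $s>0$. By \eqref{e.peak} and the variational principle,
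$$P_f\big(\phi+s(L+\tfrac12)\big)\le\max\{P_f(\phi)-s/2,\ -\eta+Cs\},$$
which is smaller than $P_f(\phi)$ for small $s$. Hence $(f,\phi)\in\cH_{1/2}$.

Finally, the maps of Lemma~\ref{l.jump} satisfy
$$\liminf_nP_{f_n}(\phi)\ge\chi/r-a>P_f(\phi).$$
They are of class $C^\infty$, so each $(f_n,\phi)$ has ergodic equilibrium states, by \eqref{e.usc} for $r=\infty$. If a subsequence of such measures converged to $\mu_{f,\phi}$, its terms would eventually be expanding. Theorem~\ref{A} would then give convergence of the pressures along this subsequence, a contradiction. This completes the proof of Theorem~\ref{E}.

\end{document}
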